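\documentclass{article}

\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]

\theoremstyle{remark}
\newtheorem{example}[definition]{Example}

\theoremstyle{plain}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{theorem}[definition]{Theorem}

\newcommand{\IQ}{\mathbb{Q}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\IP}{\mathbb{P}}
\newcommand{\mo}{\overline{M}_{0,n}}
\newcommand{\wo}{\overline{M}_{0,(1/k,\dots,1/k)}}
\newcommand{\git}{(\IP^1)^n/\!/SL_2}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{A Short Proof of Simpson's Theorem on Log Canonical Models of $\mo$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

Simpson's theorem identifies the log canonical models of $\mo$ for the
divisors $K+\alpha D$ with Hassett's spaces of symmetrically weighted
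curves and with the quotient $\git$. We give a short proof that does not
assume Fulton's conjecture. The required positivity, including ampleness,
is read off from one explicit boundary divisor, obtained by arranging the
$n$ labels on a circle and summing over windows of consecutive labels.

\section{Introduction}

Let $K$ be the canonical divisor and $D$ the boundary of the moduli space
$\mo$ of stable $n$-pointed rational curves. For rational
$\alpha\in(\frac{2}{n-1},1]$ put
$$\mo(\alpha)=\Proj\bigoplus_{l\geq 0}\Gamma\bigl(\mo,\,l(K+\alpha D)\bigr),$$
with $l$ sufficiently divisible. Simpson [Si] determined these models under
the assumption of the symmetric Fulton conjecture. He subtracted an
exceptional divisor from $K+\alpha D$ to obtain a divisor $A_\alpha$, and
reduced the problem to showing that $A_\alpha$ comes from an ample divisor
on the expected model. According to a recent preprint of Alexeev [Al],
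combined with [FM], the symmetric conjecture fails for some $n$.

The theorem itself has several unconditional proofs. Fedorchuk and Smyth
[FS] estimate intersection numbers on one-parameter families and induct
over boundary strata with mixed weights. Alexeev and Swinarski [AS] compute
the degrees of GIT polarizations on vital curves, and solve a linear system
to write $A_\alpha$ in terms of these polarizations. Kiem and Moon [KiMo]
deduce the theorem from their construction of the weighted spaces as
blow-ups of $\git$. The shortest earlier proof we know is that of Moon
[Mo], which also covers unequal weights. It rests on a positivity theorem
for families of weighted curves [Fe1], one induction over the boundary for
nefness, and a second one for ampleness.

The proof below needs no positivity theorem for families, no induction and
no intersection numbers. For $\alpha=\frac{2}{k+1}$ we write down an
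effective boundary divisor equivalent to $A_\alpha$ whose translates under
the symmetric group have no common point. Every symmetric divisor pulled
back from the weighted space can be moved into the support of this divisor.
So $A_\alpha$ stays semiample when it is perturbed, which gives ampleness.

Much of the framework is borrowed. The divisors $A_\alpha$ and the
interpolation between the values $\frac{2}{k+1}$ are Simpson's. Proving
semiampleness by cyclic orderings and cyclic quadratic forms is Fedorchuk's
method [Fe2, Fe3], and Lemmas \ref{form} and \ref{planar} are versions of
his lemmas. Our boundary expressions are expansions in the non-adjacent
basis of Gibney and Keel (see [Ca]). For $k=1$ we recover a known formula
for $K+D$ (see [CG], Theorem F). Perturbation is also the route to
ampleness in [FS] and [Mo]. What we add is Lemma \ref{key}: the sum over
windows, and the comparison of supports.

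Section 2 collects three general lemmas. Section 3 introduces the weighted
spaces and the divisors $A_\alpha$. In Section 4 we state and prove the
theorem.

\section{Preliminaries}

We work over an algebraically closed field of characteristic zero. Divisors
have rational coefficients, and $\sim$ denotes $\IQ$-linear equivalence.
Fix $n\geq4$, put $m=\lfloor n/2\rfloor$, and label the marked points by
$\IZ/n$. An \emph{arc} is a set of cyclically consecutive labels. The
\emph{distance} between two labels is measured the shorter way around the
circle.

Let $\delta_S=\delta_{S^c}$ be the boundary divisor on which a node
separates $S$ from $S^c$. We always index it by a side with
$2\leq|S|\leq m$, and a sum over $S$ contains each boundary divisor once.
Put $D_j=\sum_{|S|=j}\delta_S$, so that $D=D_2+\dots+D_m$. A divisor is
\emph{symmetric} if it is a linear combination of the $D_j$.

Let $\psi_i$ be the cotangent class at the $i$-th point and
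$\psi=\sum\psi_i$. We use two standard relations ([AC], Theorem 2.2, and
[Pan]):
\begin{equation}\label{standard}
\psi_i+\psi_j\sim\sum_{S\text{ separates }i,j}\delta_S\quad(i\neq j),
\qquad\qquad K\sim\psi-2D.
\end{equation}
Summing the first over all pairs shows that we may take
$$K=\sum_{j=2}^m\left(\frac{j(n-j)}{n-1}-2\right)D_j.$$

\begin{lemma}\label{form}
Let $Q$ be a rational quadratic form in the differences $x_i-x_j$, where
$i,j\in\IZ/n$. Write $Q(S)=Q(S^c)$ for its value at the indicator vector of
$S$. Then
$$\sum_i Q(\{i\})\,\psi_i\sim\sum_S Q(S)\,\delta_S.$$
\end{lemma}

\begin{proof}
For $Q=(x_i-x_j)^2$ this is \eqref{standard}. These squares span all the
forms in question, because
$2(x_i-x_0)(x_j-x_0)=(x_i-x_0)^2+(x_j-x_0)^2-(x_i-x_j)^2$.
\end{proof}

\begin{lemma}\label{planar}
Suppose a symmetric divisor $L$ is equivalent to $G=\sum c_S\delta_S$,
where all $c_S\geq0$ and $c_S=0$ for every arc $S$. Then $L$ is semiample.
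\end{lemma}

\begin{proof}
The translates of $G$ under $\mathfrak{S}_n$ are effective and equivalent
to $L$, so it suffices to show that they have no common point. Given a
stable curve $C$, draw its dual tree in the plane, with one leaf for each
marked point. As we walk around the tree, the leaves on either side of any
edge appear consecutively. Relabel the leaves in the order of this walk.
The relabeled curve lies on $\delta_S$ only if $S$ is an arc, so it is not
in the support of $G$. Hence some translate of $G$ misses $C$.
\end{proof}

\begin{lemma}\label{sections}
Let $\rho:\mo\to Y$ be a birational morphism to a normal projective
variety, $P$ a $\IQ$-Cartier divisor on $Y$, and $F$ an effective
$\rho$-exceptional divisor. Then
$\Gamma(\mo,l(\rho^*P+F))=\Gamma(Y,lP)$ for sufficiently divisible $l$.
In particular:
\begin{enumerate}
\item[(a)] if $\rho^*P$ is semiample, so is $P$;
\item[(b)] if $P$ is ample and $K+\alpha D=\rho^*P+F$, then
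$\mo(\alpha)\simeq Y$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $f$ be a rational function. If $\dv f+lP\geq0$ on $Y$, pulling back
gives $\dv f+l(\rho^*P+F)\geq0$. Pushing forward gives the converse.
\end{proof}

\section{Weighted Stable Curves}

For $1\leq k<n/2$, Hassett's space $\wo$ parameterizes nodal genus zero
curves $C$ with smooth marked points $p_i$, at most $k$ of which coincide,
such that $\omega_C(\frac1k\sum p_i)$ is ample. It is a smooth projective
compactification of $M_{0,n}$. The identity of $M_{0,n}$ extends to a
morphism from $\mo$, which collapses the tails carrying at most $k$ marked
points ([Ha], Theorems 2.1 and 4.1).

The quotient $\git$ is taken with the symmetric linearization, for which a
configuration is semistable when at most $m$ points coincide. It is a
normal projective compactification of $M_{0,n}$, and again the identity
extends to a morphism from $\mo$ ([Kap]; [Ha], Section 8). For odd $n$ it
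equals Hassett's space with $k=m$: a singular curve cannot be stable there,
since it would need more than $m$ points on each of two end components.

We write $Y_k=\wo$ for $1\leq k<m$ and $Y_m=\git$, and denote the above
morphisms by $\rho_k:\mo\to Y_k$.

\begin{definition}
For $1\leq k\leq m$, let $N_k$ be the vector space of symmetric divisors
$\sum r_jD_j$ such that $r_j=\binom j2r_2$ for $2\leq j\leq k$.
\end{definition}

\begin{lemma}\label{pullback}
The divisors $D_j$ with $3\leq j\leq k$ are $\rho_k$-exceptional. Every
element of $N_k$ is the pullback of a $\IQ$-Cartier divisor on $Y_k$, and
some $H_k\in N_k$ is the pullback of an ample one. We may take
$H_m=\sum_{j=2}^m\binom j2D_j$.
\end{lemma}

\begin{proof}
Let $2\leq|S|\leq k$. Near a general point of $\delta_S$, with local
equation $t=0$, the map $\rho_k$ is given by a configuration on $\IP^1$ of
the form
$$z_i=ty_i\quad(i\in S),\qquad z_i=y_i\quad(i\notin S),$$
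where the $y_i$ are regular functions with distinct nonzero values. At
$t=0$ there are $n-|S|+1$ distinct points, so
$\dim\rho_k(\delta_S)\leq n-|S|-2$. This proves the first assertion. We
also see that $\Delta=\prod_{i<j}(z_i-z_j)$ vanishes to order
$\binom{|S|}2$ along $\delta_S$.

Suppose $k=m$. After homogenizing, $\Delta$ is an $SL_2$-invariant section
of $\mathcal{O}(n-1,\dots,n-1)$. It therefore defines an ample
$\IQ$-Cartier divisor on $Y_m$, whose pullback is $\sum\binom j2D_j$.

Suppose $k<m$. The divisorial part of $Y_k\setminus M_{0,n}$ consists of
the $E_j=\rho_k(D_j)$ with $j=2$ or $j>k$. For $j>k$ the curves in $E_j$
are singular. So $E_j$ contains the image of no exceptional divisor, and
$\rho_k^*E_j=D_j$. If $k\geq2$, then $E_2$ is the locus where two marked
points coincide. Among smooth curves it has equation $\Delta=0$, so
$\rho_k^*E_2=\sum_{j=2}^k\binom j2D_j$. Thus the $\rho_k^*E_j$ form a basis
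of $N_k$. Finally, $M_{0,n}$ is open in affine space, so an ample divisor
on $Y_k$ is equivalent to one supported on the $E_j$. The sum of the
$\mathfrak{S}_n$-translates of the latter is an ample linear combination of
the $E_j$.
\end{proof}

\begin{definition}
With $x_+=\max(x,0)$, put
$$F_\alpha=\sum_{j=2}^m(j-2)\left(1-\frac{(j+1)\alpha}{2}\right)_{\!+}D_j,
\qquad A_\alpha=K+\alpha D-F_\alpha.$$
\end{definition}

\begin{lemma}\label{divisors}
Let $1\leq k\leq m$.
\begin{enumerate}
\item[(a)] If $\alpha\leq\frac2{k+1}$, then $A_\alpha\in N_k$. If
$\alpha\leq\frac2{m+1}$, then $A_\alpha=(\alpha-\frac2{n-1})H_m$.
\item[(b)] If $\alpha\geq\frac2{k+2}$ or $k=m$, the effective divisor
$F_\alpha$ is $\rho_k$-exceptional.
\item[(c)] On $[\frac2{k+2},\frac2{k+1}]$, the divisor $A_\alpha$ is an
affine function of $\alpha$.
\end{enumerate}
\end{lemma}

\begin{proof}
The coefficient of $D_j$ in $K+\alpha D$ is
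$$\frac{j(n-j)}{n-1}-2+\alpha=\binom j2\left(\alpha-\frac2{n-1}\right)
+(j-2)\left(1-\frac{(j+1)\alpha}2\right).$$
The factor $1-(j+1)\alpha/2$ is nonnegative if $j\leq k$ and
$\alpha\leq\frac2{k+1}$, which gives (a). It is nonpositive if $j>k$ and
$\alpha\geq\frac2{k+2}$, which with Lemma \ref{pullback} gives (b). The two
statements together give (c).
\end{proof}

\section{Boundary Expressions}

\begin{theorem}[Main Theorem]\label{main}
Let $n\geq4$ and let $\alpha\in(\frac2{n-1},1]$ be rational.
\begin{enumerate}
\item[(1)] If $\frac2{k+2}<\alpha\leq\frac2{k+1}$ for an integer
$1\leq k\leq\lfloor\frac{n-1}2\rfloor$, then $\mo(\alpha)\simeq\wo$.
\item[(2)] If $\alpha\leq\frac2{\lfloor n/2\rfloor+1}$, then
$\mo(\alpha)\simeq\git$.
\end{enumerate}
\end{theorem}

We deduce this from the following statement.

\begin{proposition}\label{perturb}
Let $1\leq k<m$ and $L\in N_k$. Then $A_{2/(k+1)}-\epsilon L$ is semiample
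for all sufficiently small rational $\epsilon>0$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemmas \ref{sections}(b) and \ref{divisors}(b), it suffices to show that
$A_\alpha$ is the pullback of an ample divisor on the asserted model. In
(2) this holds because $A_\alpha$ is a positive multiple of $H_m$. That
also settles (1) when $n$ is odd and $k=m$.

Now let $k<m$. By Lemma \ref{divisors}(c) there is a rational
$t\in(0,1]$ such that
$$A_\alpha-t\epsilon H_k
=t\bigl(A_{2/(k+1)}-\epsilon H_k\bigr)+(1-t)A_{2/(k+2)}.$$
For small $\epsilon>0$ the first term on the right is semiample by
Proposition \ref{perturb}. So is the second: if $k+1<m$, apply the
proposition to $k+1$ with $L=0$; if $k+1=m$, it is a nonnegative multiple
of $H_m$. The left side lies in $N_k$, so by Lemmas \ref{pullback} and
\ref{sections}(a) it is the pullback of a semiample divisor on $Y_k$. Hence
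$A_\alpha$ is the pullback of the sum of a semiample and an ample divisor,
and such a sum is ample.
\end{proof}

It remains to prove the proposition. Fix $1\leq k<m$.

\begin{definition}
A set $S$ is \emph{tight} if it is an arc, or if $|S|\leq k$ and any two of
its elements are at distance less than $k$.
\end{definition}

An arc with at most $k$ elements satisfies the second condition as well.

\begin{lemma}\label{key}\quad
\begin{enumerate}
\item[(a)] $(k+1)A_{2/(k+1)}\sim\sum c_S\delta_S$, where $c_S=0$ if $S$ is
tight and $c_S>0$ otherwise.
\item[(b)] Every $L\in N_k$ is equivalent to a divisor $\sum e_S\delta_S$
with $e_S=0$ for all tight $S$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) A \emph{window} is one of the $n$ arcs $\{a,a+1,\dots,a+k\}$. We attach
to it the form
$$q_a=(x_a-x_{a+k})^2+\sum_{d=1}^{k-1}(x_{a+d}-x_a)(x_{a+d}-x_{a+k}).$$
Let $Q=\sum_aq_a$. Expanding,
\begin{equation}\label{expand}
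Q=\sum_{a\in\IZ/n}\Bigl((k+1)x_a^2-2\sum_{d=1}^{k-1}x_ax_{a+d}
+(k-3)x_ax_{a+k}\Bigr).
\end{equation}
Since $n>2k$, each pair of labels at distance at most $k$ occurs exactly
once here. We have $Q(\{i\})=k+1$, so Lemma \ref{form} gives
$(k+1)\psi\sim\sum Q(S)\delta_S$. From $K\sim\psi-2D$ and the definition of
$A_\alpha$ we get $(k+1)A_{2/(k+1)}\sim\sum c_S\delta_S$, where
$$c_S=Q(S)-2k-(s-2)(k-s)_+,\qquad s=|S|.$$

\textbf{Case 1: $s\leq k$.} Here $2k+(s-2)(k-s)=(k+1)s-2\binom s2$. By
\eqref{expand}, $c_S$ is therefore a sum over the pairs in $S$. A pair
contributes $0$, $k-1$ or $2$ according as its distance is less than, equal
to or greater than $k$. Since $k\geq s\geq2$, we have $c_S\geq0$, with
equality exactly when $S$ is tight.

\medskip
\textbf{Case 2: $s>k$.} Here $c_S=Q(S)-2k$, and also $|S^c|>k$. Call a
window \emph{mixed} if it meets both $S$ and $S^c$. If $S$ separates the
two ends of a window, then $q_a(S)=1$. Otherwise $q_a(S)$ is the number of
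labels in the window that $S$ separates from the ends. So a mixed window
contributes at least $1$ to $Q(S)$, and any other window contributes $0$.

A maximal arc of $S$ with $\ell$ elements contains $(\ell-k)_+$ windows.
Since $s>k$, it follows that $S$ contains at most $s-k$ windows, with
equality exactly when $S$ is a single arc. The same applies to $S^c$. The
number of mixed windows is thus at least
$$n-(s-k)-(n-s-k)=2k,$$
with equality exactly when $S$ is an arc. If $S$ is not an arc, this gives
$c_S>0$. If $S$ is an arc, it separates the ends of every mixed window,
because neither $S$ nor $S^c$ fits strictly between the ends. Then
$Q(S)=2k$ and $c_S=0$.

\medskip
(b) Write $L=\sum r_jD_j$, and extend the coefficients to $0\leq j\leq n$
by $r_0=r_1=0$ and $r_{n-j}=r_j$. For $1\leq d\leq n-1$ put
$u_d=r_{d+1}-2r_d+r_{d-1}$. Then $u_{n-d}=u_d$ and
\begin{equation}\label{telescope}
u_1+\dots+u_d=r_{d+1}-r_d.
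\end{equation}
In particular $u_1+\dots+u_{n-1}=0$. Reading the index of $u$ modulo $n$
and summing over unordered pairs of distinct labels, we therefore have
$$R:=\sum_{\{i,j\}}u_{i-j}\,x_ix_j
=-\frac12\sum_{\{i,j\}}u_{i-j}\,(x_i-x_j)^2.$$
As $R(\{i\})=0$, Lemma \ref{form} gives
$L\sim\sum\bigl(r_{|S|}-R(S)\bigr)\delta_S$.

Let $S$ be tight and $s=|S|$. If $S$ is an arc, then by \eqref{telescope}
$$R(S)=\sum_{d=1}^{s-1}(u_1+\dots+u_d)=r_s.$$
Otherwise $s\leq k$ and all distances in $S$ are less than $k$. Since
$r_j=\binom j2r_2$ for $0\leq j\leq k$, we have $u_d=r_2$ for $d<k$, and so
again $R(S)=\binom s2r_2=r_s$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{perturb}]
By Lemma \ref{key},
$$A_{2/(k+1)}-\epsilon L\sim\sum_{S\text{ not tight}}
\left(\frac{c_S}{k+1}-\epsilon\,e_S\right)\delta_S.$$
For small $\epsilon$ all these coefficients are positive. No arc occurs in
the sum, so Lemma \ref{planar} applies.
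\end{proof}

\begin{example}
Let $n=6$ and $k=2$. Then $c_S=1$ for the six pairs at distance $2$, and
$c_S=2$ for the three pairs at distance $3$. Also $c_S=2$ for the seven
partitions into two triples that are not arcs. Averaging over
$\mathfrak{S}_6$ gives $\frac{12}{15}D_2+\frac{14}{10}D_3$, which is indeed
$3K+2D=3A_{2/3}$.
\end{example}

\section{References}

\begingroup
\setlength{\parindent}{0pt}
\setlength{\parskip}{6pt}

[Al] V. Alexeev, \emph{The F-conjecture is false}, arXiv:2612.44920.

[AS] V. Alexeev, D. Swinarski, \emph{Nef divisors on $\mo$ from GIT},
arXiv:0812.0778.

[AC] E. Arbarello, M. Cornalba, \emph{Calculating cohomology groups of
moduli spaces of curves via algebraic geometry}, Publ. Math. IH\'ES 88
(1998), 97--127.

[Ca] S. Carr, \emph{A polygonal presentation of
$Pic(\overline{\mathfrak{M}}_{0,n})$}, arXiv:0911.2649.

[CG] I. Cavey, D. Genlik, \emph{Polytopes of effective boundary expressions
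of divisors on $\mo$}, arXiv:2608.18533.

[Fe1] M. Fedorchuk, \emph{Moduli of weighted stable curves and log
canonical models of $\overline{M}_{g,n}$}, arXiv:1004.4938.

[Fe2] M. Fedorchuk, \emph{New nef divisors on $\mo$}, arXiv:1308.5993.

[Fe3] M. Fedorchuk, \emph{Semiampleness criteria for divisors on $\mo$},
arXiv:1407.7839.

[FM] M. Fedorchuk, A. Mellit, \emph{Symmetric and non-symmetric
F-conjectures are equivalent}, arXiv:2507.12434.

[FS] M. Fedorchuk, D. I. Smyth, \emph{Ample divisors on moduli spaces of
pointed rational curves}, J. Algebraic Geom. 20 (2011), 599--629.

[Ha] B. Hassett, \emph{Moduli spaces of weighted pointed stable curves},
Adv. Math. 173 (2003), 316--352.

[Kap] M. Kapranov, \emph{Chow quotients of Grassmannians I}, I. M. Gelfand
Seminar, Adv. Soviet Math. 16, Part 2 (1993), 29--110.

[KiMo] Y.-H. Kiem, H.-B. Moon, \emph{Moduli spaces of weighted pointed
stable rational curves via GIT}, Osaka J. Math. 48 (2011), 1115--1140.

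[Mo] H.-B. Moon, \emph{Log canonical models for the moduli space of pointed
stable rational curves}, arXiv:1101.1166.

[Pan] R. Pandharipande, \emph{The canonical class of
$\overline{M}_{0,n}(\IP^r,d)$ and enumerative geometry}, Internat. Math.
Res. Notices (1997), no. 4, 173--186.

[Si] M. Simpson, \emph{On log canonical models of the moduli space of
stable pointed curves}, arXiv:0709.4037.

\endgroup

\end{document}
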